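\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bff}{\mathbf f}
\newcommand{\bE}{\mathbf E}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\ph}{\varphi}
\newcommand{\bph}{\boldsymbol\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A sharpened Riesz-Sobolev inequality for functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

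\begin{abstract}
Christ's sharpening of the Riesz-Sobolev inequality concerns three indicator functions. We consider three arbitrary bounded, integrable, nonnegative functions. For every dimension and every $1\le p<2$, we give a necessary and sufficient condition on their symmetric decreasing rearrangements for the sharpened inequality to hold with distance measured in $L^p$. Whenever it holds, we determine the deficit up to constant factors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Riesz-Sobolev inequality for functions}
For a triple $\bff=(f_1,f_2,f_3)$ of functions on $\R^d$ put
\[ \T(\bff)=\iint f_1(x)f_2(y)f_3(-x-y)\,dx\,dy. \]
Sets are identified with their indicator functions. For nonnegative functions, Riesz \cite{riesz} and Sobolev \cite{sobolev} proved that $\T(\bff)\le\T(\bff^\star)$, where $\star$ denotes symmetric decreasing rearrangement of each entry. By a \emph{symmetry} we mean a triple $\psi$ of maps $\psi_j(x)=Ax+v_j$ with $|\det A|=1$ and $v_1+v_2+v_3=0$. Replacing each $f_j$ by $f_j\circ\psi_j$ changes neither side of the inequality.

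Let $B_r$ be the open ball of radius $r$ about the origin. A triple $\br$ of radii is strictly admissible if each is less than the sum of the other two. For sets with such radii, Burchard \cite{burchard} showed that equality holds only for the images of the balls under symmetries. Christ \cite[Theorems 1 and 6]{christ} proved the following quantitative version.

\begin{theoremA}
Let $d\ge1$ and let $\Gamma$ be a compact set of strictly admissible triples. There is $C<\infty$ such that if $|E_j|=|B_{r_j}|$ with $\br\in\Gamma$, then some symmetry $\psi$ satisfies
\[ \max_j|E_j\sd\psi_j(B_{r_j})|^2\le C\big(\T(\bE^\star)-\T(\bE)\big). \]
\end{theoremA}

Theorem A has been extended to more than three sets \cite{CO}, and, in special cases, to functions with values in $[0,1]$ compared with indicator functions \cite{CI}, \cite{FL}. Yan and Yao \cite{YY} compare a density with its own rearrangement. In their setting two of the functions coincide up to reflection, and the third is a fixed, strictly decreasing kernel; see also \cite{CCH} for fractional energies. Here we let three unrelated functions vary freely, and ask exactly when the analogue of Theorem A is true.

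A \emph{profile} is a function $\ph=\int\one_{B_r}\,d\mu(r)$, where $\mu\neq0$ is a measure on $(0,\infty)$ that is finite away from $0$. Thus $\ph$ is symmetric decreasing and $\mu=-d\ph$. Let $\cR(\ph)$ be the set of all $f\ge0$ with $f^\star=\ph$. Fix a triple $\bph$ of profiles with $\T(\bph)<\infty$, and let $\mu_j$ be their measures. For $\bff\in\cR(\bph)=\prod_j\cR(\ph_j)$ define
\[ D(\bff)=\T(\bph)-\T(\bff),\qquad
\Dist_p(\bff)=\inf_\psi\max_j\|f_j\circ\psi_j-\ph_j\|_p. \]
The inequality in question is
\begin{equation}\label{eq:main}
\T(\bff)\le\T(\bff^\star)-c\Dist_p(\bff)^2\qquad\text{for all }\bff\in\cR(\bph).
\end{equation}

There are two obstructions to it. The first appears when only one function moves. For $\{j,k,l\}=\{1,2,3\}$ put
\[ K_j=\ph_k*\ph_l,\qquad H_j(f)=\int K_j\,(\ph_j-f). \]
This is the deficit in the Hardy-Littlewood inequality with weight $K_j$. It is too small if $K_j$ is nearly constant where $\ph_j$ is not.

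The second is that the level sets may fall into two groups that move independently. If $\ph_1=\ph_2=\one_{B_2}+\one_{B_{10}}$ and $\ph_3=\one_{B_1}$, then the two balls of radius $2$ can be displaced slightly in opposite directions at no cost.

\begin{definition}
A \emph{triangle} is a strictly admissible triple $\br$ with $r_j\in\supp\mu_j$ for each $j$. If $d=1$, we also count as triangles the triples in which each $r_j$ is an atom of $\mu_j$ and one entry is the sum of the other two. The set of all $j$-th entries of triangles is denoted by $X_j$.

A \emph{splitting} consists of indices $j\ne k$ and intervals $Y_j,Y_k$ with left endpoint $0$, such that for every triangle either $r_j\in Y_j$ and $r_k\in Y_k$, or $r_j\notin Y_j$ and $r_k\notin Y_k$, and both cases occur. The triple $\bph$ is \emph{indecomposable} if it has at least one triangle and no splitting.
\end{definition}

\begin{definition}
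The triple $\bph$ is \emph{$p$--admissible} if it is indecomposable and there is $c>0$ such that, for each $j$,
\begin{equation}\label{eq:single}
H_j(f)\ge c\|f-\ph_j\|_p^2\qquad\text{for all } f\in\cR(\ph_j).
\end{equation}
\end{definition}

We show that there is no further obstruction.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $1\le p<2$, and let $\bph$ be a triple of bounded integrable profiles. Then \eqref{eq:main} holds for some $c>0$ if and only if $\bph$ is $p$--admissible.
\end{theorem}

No smaller power of the distance is possible. For balls with $p=1$ and $d\ge2$, the condition is strict admissibility. The remainder term can be strengthened to one that also bounds the deficit from above.

\begin{theorem}\label{thm:two}
Let $\bph$ be a triple of bounded integrable profiles that is $p$--admissible for some $p\in[1,2)$. There is $C<\infty$ such that for all $\bff\in\cR(\bph)$,
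\[ C^{-1}D(\bff)\le\inf_\psi\sum_{j=1}^3H_j(f_j\circ\psi_j)\le C\,D(\bff). \]
\end{theorem}

For sets as in Theorem A this becomes
\begin{equation}\label{eq:sets}
\T(\bE^\star)-\T(\bE)\asymp\inf_\psi\sum_j\int_{\psi_j(E_j)\sd B_{r_j}}\min\big(1,\big||x|-r_j\big|\big)\,dx,
\end{equation}
with constants depending only on $d$ and $\Gamma$. In general our constants depend on $\bph$, as they must already for balls.

\subsection{Explicit criteria}
Condition \eqref{eq:single} is a stability estimate for the Hardy-Littlewood inequality, of the kind studied by Cianchi and Ferone \cite{CF} and Lemou \cite{lemou}. For $p=1$ it can be read off from the profiles. Define $k_j$ by $K_j(x)=k_j(|B_{|x|}|)$, and put
\[ n_{j,\eps}(r)=\big|\{t\in(0,|B_r|):\ k_j(|B_r|-t)-k_j(|B_r|+t)<\eps\}\big|. \]

\begin{theorem}\label{thm:L1}
For bounded integrable profiles, \eqref{eq:main} holds with $p=1$ if and only if $\bph$ is indecomposable and
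\[ \sup_{\eps>0}\eps^{-1}\int n_{j,\eps}\,d\mu_j<\infty\qquad\text{for } j=1,2,3. \]
\end{theorem}

For log-concave profiles, which include both balls and Gaussians, the answer is simpler.

\begin{theorem}\label{thm:lc}
Let $d\ge1$ and $1\le p<2$, and let the profiles be log-concave. Then \eqref{eq:main} holds if and only if
\begin{equation}\label{eq:ratio}
\frac{|\nabla\ph_j|}{|\nabla(\ph_k*\ph_l)|}\in L^{p/(2-p)}(\R^d)\qquad\text{whenever }\{j,k,l\}=\{1,2,3\}.
\end{equation}
\end{theorem}

The quotient is the measure with density $1/|\nabla K_j|$ with respect to the measure $|\nabla\ph_j|$. For $p=1$ it is only required to be finite. At a corner of $K_j$, which can occur away from the origin only for $d=1$, one uses the larger one-sided slope.

For example, let $\ph_j(x)=\exp(-|x/\sigma_j|^\beta)$ with $1<\beta<\infty$. Then \eqref{eq:main} holds with $p=1$ exactly when the three numbers $\sigma_j^{\beta/(\beta-1)}$ are strictly admissible. For Gaussians, this says that the $\sigma_j$ are the sides of an acute triangle. The hypothesis of Theorem A is the limiting case $\beta=\infty$.

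\subsection{The range of validity, and a variant}
Neither the restriction on $p$ nor the boundedness hypothesis can be removed from Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:limits}
\begin{enumerate}
\item If $2<p<\infty$, then \eqref{eq:main} fails for every triple of bounded integrable profiles.
\item If $p=2$, then Theorems~\ref{thm:main} and \ref{thm:two} hold for bounded profiles with bounded supports. However, for each $d\ge1$, \eqref{eq:main} fails for some $2$--admissible triple of bounded integrable profiles.
\item If $p=1$ and $d\ge2$, then \eqref{eq:main} fails for some $1$--admissible triple of profiles that lie in $L^q$ for all $1\le q<\infty$.
\end{enumerate}
\end{proposition}

We do not have a replacement criterion for the last two situations. The following weighted inequality does hold without boundedness or integrability.

\begin{theorem}\label{thm:levels}
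Let $\bph$ be any indecomposable triple with $\T(\bph)<\infty$. There are Borel functions $w_j\ge0$, strictly positive on $X_j$, such that for each $\bff\in\cR(\bph)$ some symmetry $\psi$ satisfies
\[ \sum_{j=1}^3\int w_j(r)\,\big|\{f_j\circ\psi_j>\ph_j(r)\}\sd B_r\big|^2\,d\mu_j(r)\le D(\bff). \]
\end{theorem}

Theorem A is an ingredient of the proofs. Integrating it over level sets is a known device; see \cite{FL2}, \cite{WW}. Two difficulties remain. Each triple of level sets comes with its own symmetry, and these must be reconciled; this is done in \S\S\ref{sec:equation}--\ref{sec:align}. Moreover, the constant in Theorem A degenerates for thin or flat triangles, so the weights $w_j$ may be very small. In \S\ref{sec:final} we show that the levels on which they are small interact too weakly to cancel the first order terms $H_j$.

\section{Notation and reformulation}\label{sec:notation}

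Constants $c,C$ may depend on $d,p,\bph$, but never on $\bff$. Radial functions are also regarded as functions of the radius. The volume of the unit ball of $\R^n$ is $\omega_n$, with $\omega_0=1$.

For $\bff\in\cR(\bph)$ put $E_j(r)=\{f_j>\ph_j(r)\}$. These sets increase with $r$, they satisfy $|E_j(r)|=|B_r|$ for $\mu_j$--almost every $r$, and $f_j=\int\one_{E_j(r)}\,d\mu_j$. Write
\[ g_j=f_j-\ph_j,\qquad m_j(r)=|E_j(r)\sd B_r|. \]
Since both families of sets are nested,
\begin{equation}\label{eq:nested}
|g_j|=\int\one_{E_j(r)\sd B_r}\,d\mu_j(r).
\end{equation}
The same formula applies to the difference of any two members of $\cR(\ph_j)$. By trilinearity,
\begin{equation}\label{eq:layer}
D=\iiint\delta(\br)\,d\mu_1\,d\mu_2\,d\mu_3,
\end{equation}
where $\delta(\br)\ge0$ is the deficit of the sets $E_1(r_1),E_2(r_2),E_3(r_3)$.

For the rest of this section and in the next, the profiles are bounded and integrable. Equivalently, $\int(1+r^d)\,d\mu_j<\infty$. Put $H=\sum_jH_j(f_j)$. Expanding about $\bph$ as in \cite[\S5]{christ} gives
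\begin{equation}\label{eq:expand}
D=H-\Q(\mathbf g),
\end{equation}
where
\[ \Q(\mathbf g)=\T(g_1,g_2,\ph_3)+\T(g_1,\ph_2,g_3)+\T(\ph_1,g_2,g_3)+\T(g_1,g_2,g_3). \]
Because $K_j$ is radial and nonincreasing,
\[ H_j(f_j)=\int\ell_j\,d\mu_j,\qquad \ell_j(r)=\int_{E_j(r)\sd B_r}|K_j(x)-K_j(r)|\,dx. \]
For a Borel set $S$ of radii, let
\[ g_j[S]=\int_S(\one_{E_j(r)}-\one_{B_r})\,d\mu_j(r),\qquad H_j[S]=\int_S\ell_j\,d\mu_j. \]

The norm of $L^1+L^2$ is written $\|\cdot\|$, without subscript. It is dominated by a multiple of the $L^p$ norm for $1\le p\le2$. Young's inequality gives
\begin{equation}\label{eq:young}
|\T(g,g',h)|\le\|g\|\,\|g'\|\,(\|h\|_1+\|h\|_\infty),
\end{equation}
and $\T$ is symmetric in its three arguments.

If $|r_2-r_3|\le r\le r_2+r_3$, let $h$ be the altitude on the side $r$ of the possibly degenerate Euclidean triangle with sides $r,r_2,r_3$. Put $\gamma(r;r_2,r_3)=\omega_{d-1}h^{d-1}$, with $0^0=1$. For other $r>0$ put $\gamma=0$. Then $\gamma$ is upper semicontinuous in $r$, and $\gamma\le\omega_{d-1}\min(r_2,r_3)^{d-1}$. The radial derivative of $\one_{B_{r_2}}*\one_{B_{r_3}}$ is $-\gamma$ almost everywhere. Hence $K_1$ is Lipschitz, and $-K_1'$ agrees almost everywhere with the bounded function
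\[ \kappa_1(r)=\iint\gamma(r;r_2,r_3)\,d\mu_2(r_2)\,d\mu_3(r_3). \]
For $d\ge2$ they agree at every $r>0$. For $d=1$, $\kappa_1$ lies between the larger one-sided slope and twice that slope. Define $\kappa_2,\kappa_3$ in the same way, and define measures
\[ d\alpha_j=\frac{r^{d-1}}{\kappa_j(r)}\,d\mu_j(r),\qquad
d\pi=r_1^{d-1}\gamma(r_1;r_2,r_3)\,d\mu_1\,d\mu_2\,d\mu_3, \]
with $1/0=\infty$. Thus $\alpha_j$ is the quotient \eqref{eq:ratio} in polar coordinates.

The measure $\pi$ is finite and is carried by the triangles. For $d=1$ this uses Fubini's theorem, by which the degenerate triples with a nonatomic entry form a null set. Consequently
\begin{equation}\label{eq:active}
\kappa_j=0\quad\text{$\mu_j$--almost everywhere outside } X_j.
\end{equation}

\section{Perturbations of a single function}

In this section the index $1$ is often omitted. The first lemma says that the slope of $K$ cannot have narrow peaks.

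\begin{lemma}\label{lem:slope}
Let $0<\tau\le r/4$, and suppose that $\mu_i((0,\tau))\le M\mu_i([2\tau,3r/4])$ for $i=2,3$. Then
\[ K(r-t)-K(r+t)\ge c_d(1+M)^{-1}\,t\,\kappa(r)\qquad\text{for } 0<t\le\tau. \]
For any $r_0>0$, one choice of $\tau$ and $M$ works for all $r\ge r_0$.
\end{lemma}

\begin{proof}
Let $r_3\le r_2$. For $|r-r_2|\le r_3$, Heron's formula reads
\[ h^2=\frac{(r+r_2+r_3)(r+r_2-r_3)}{4r^2}\,\big(r_3^2-(r-r_2)^2\big). \]
The two factors in the numerator lie in $[r_2,4r_2]$ and $[r,2r]$. So, with constants depending only on $d$,
\begin{equation}\label{eq:heron}
\gamma(r;r_2,r_3)\asymp(r_2/r)^{\frac{d-1}2}P(r-r_2),\qquad P(y)=(r_3^2-y^2)^{\frac{d-1}2}\one_{|y|\le r_3}.
\end{equation}
If $t\le r_3$, then $[y-t,y+t]$ contains an interval of length $t/2$ on which $|y'|\le\max(|y|,r_3/2)$. There $P(y')\ge c_dP(y)$. It follows that $K(r-t)-K(r+t)\ge c_dt\tilde\kappa(r)$, where $\tilde\kappa$ is the contribution to $\kappa$ of the pairs with $r_2,r_3\ge\tau$.

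Let $I=[r-\tau,r+\tau]$. The pairs with $r_3<\tau$ contribute at most $C_d\tau^{d-1}\mu_2(I)\mu_3((0,\tau))$ to $\kappa(r)$. By \eqref{eq:heron}, the pairs in $I\times[2\tau,3r/4]$ contribute at least $c_d\tau^{d-1}\mu_2(I)\mu_3([2\tau,3r/4])$ to $\tilde\kappa(r)$. The same holds with the indices exchanged. Therefore $\kappa(r)\le(1+C_dM)\tilde\kappa(r)$.

For the last assertion, take $\tau\le r_0/4$ so small that for each $i$, either $\mu_i((0,\tau))=0$ or $\mu_i([2\tau,3r_0/4])>0$.
\end{proof}

Both $E(r)\setminus B_r$ and $B_r\setminus E(r)$ have measure $m(r)/2\le|B_r|$. Suppose that $t\le c_dm(r)r^{1-d}$ with $c_d$ small. Then $t\le r/4$, and at least half of each of these sets lies at distance at least $t$ from $\partial B_r$. Hence
\begin{equation}\label{eq:bathtub}
\ell(r)\ge\tfrac14m(r)\big(K(r-t)-K(r+t)\big)\quad\text{for } 0\le t\le c_dm(r)r^{1-d}.
\end{equation}

The first part of the next lemma applies Cauchy-Schwarz across levels, as in \cite{lemou}. The second is a form of the convexity estimate in Arnold's energy-Casimir method.

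\begin{lemma}\label{lem:pieces}
\begin{enumerate}
\item If $S\subset[r_0,\infty)$ with $r_0>0$ and $\alpha(S)<\infty$, then $\|g[S]\|^2\le C(r_0)\alpha(S)H_1[S]$.
\item If $d\mu\le\Lambda\kappa\,dr$ on $S$, then $\|g[S]\|_2^2\le4\Lambda H_1[S]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:slope} and \eqref{eq:bathtub}, for $r\ge r_0$,
\[ \ell\ge c\,\kappa\, m\min(1,mr^{1-d})\ge c\,\kappa\, r^{1-d}\min(m,m^2), \]
with $c$ depending on $r_0$. Minkowski's inequality gives $\|g[S]\|\le\int_S\min(m,m^{1/2})\,d\mu$, and (1) follows by Cauchy-Schwarz.

For (2), fix $x$ and let $S_x=\{r\in S:x\in E(r)\sd B_r\}$. The hypothesis gives $\mu\{r\in S:|K(r)-K(x)|\le t\}\le2\Lambda t$. Hence
\[ \int_{S_x}|K(r)-K(x)|\,d\mu(r)\ge\int_0^\infty(\mu(S_x)-2\Lambda t)_+\,dt=\frac{\mu(S_x)^2}{4\Lambda}. \]
Since $|g[S](x)|\le\mu(S_x)$, integration in $x$ finishes the proof.
\end{proof}

Necessary conditions will come from translating level sets. Fix a unit vector $e$ and bounded Lipschitz functions $u_j$. For small $\eps>0$ the balls $B_r+\eps u_j(r)e$ are nested, so they are the level sets of a function $f_j^\eps\in\cR(\ph_j)$.

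\begin{lemma}\label{lem:translate}
With $C$ independent of the $u_j$,
\[ \limsup_{\eps\to0}\eps^{-2}D(\bff^\eps)\le C\int\big(u_1(r_1)+u_2(r_2)+u_3(r_3)\big)^2\,d\pi. \]
\end{lemma}

\begin{proof}
Put $t=\eps\sum_ju_j(r_j)$. By invariance, $\delta(\br)$ is the deficit of $(B_{r_1}+te,B_{r_2},B_{r_3})$. The set $(B_{r_1}+te)\sd B_{r_1}$ has measure at most $Cr_1^{d-1}|t|$ and lies within $|t|$ of $\partial B_{r_1}$. Therefore
\begin{equation}\label{eq:shift}
\delta(\br)\le Ct^2r_1^{d-1}\sup_{|r-r_1|\le|t|}\gamma(r;r_2,r_3).
\end{equation}
This is at most $Ct^2(r_1r_2)^{d-1}$, which provides an integrable majorant. Now use \eqref{eq:layer}, Fatou's lemma, and the upper semicontinuity of $\gamma$.
\end{proof}

\begin{lemma}\label{lem:linear}
Suppose that \eqref{eq:single} holds for an index $j$ and some $p\in[1,\infty)$. Then $p\le2$, $\kappa_j>0$ almost everywhere with respect to $\mu_j$, and $\mu_j$ is carried by $X_j$. If $p=1$, then $\alpha_j$ is finite. If $p>1$, then $d\alpha_j=a_jr^{d-1}dr$ with $a_j\in L^{p/(2-p)}(r^{d-1}dr)$.
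\end{lemma}

\begin{proof}
Take $j=1$ and $u_2=u_3=0$. Let $u=u_1$ and $\chi$ belong to $C_c^\infty(0,\infty)$, and write $d\nu=r^{d-1}d\mu$. By the divergence theorem,
\[ \int(f^\eps-\ph)(x)\,\chi(|x|)\frac{e\cdot x}{|x|}\,dx=\eps\,\omega_d\int u\chi\,d\nu+O(\eps^2). \]
Since $D(\bff^\eps)=H_1(f^\eps)$, H\"older's inequality, \eqref{eq:single} and Lemma~\ref{lem:translate} yield
\[ \Big(\int u\chi\,d\nu\Big)^2\le C\|\chi\|_{p'}^2\int u^2\kappa\,d\nu, \]
the norm being taken with respect to $r^{d-1}dr$. As $\kappa$ is bounded, this extends to all $u\in L^2(\nu)$. Take $u=\chi/(\kappa+s)$ and let $s\downarrow0$ to obtain
\[ \int\chi^2\,d\alpha\le C\|\chi^2\|_{p'/2}. \]
Thus $\alpha$ is locally finite. So $\kappa>0$ almost everywhere, and \eqref{eq:active} applies. For $p\le2$ the remaining assertions follow by duality. If $p>2$, then $\alpha(I)=O(|I|^{2/p'})$ for subintervals $I$ of any compact interval, with $2/p'>1$. This forces $\alpha=0$, which is impossible because $\mu\ne0$ and $\kappa$ is bounded.
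\end{proof}

\section{A functional equation}\label{sec:equation}

In this section and the next, the profiles need not be bounded or integrable. The centers of the level sets will approximately satisfy the following equation.

\begin{lemma}\label{lem:rigid}
Let $\bph$ be indecomposable and let $G$ be an abelian group. If $u_j:X_j\to G$ satisfy $u_1(r_1)+u_2(r_2)+u_3(r_3)=0$ for every triangle $\br$, then each $u_j$ is constant.
\end{lemma}

\begin{proof}
We use two properties of triangles. First, the coordinatewise maximum $\bs\vee\bt$ of two triangles is a triangle. Indeed, it satisfies the three weak triangle inequalities, and if one of them is an equality then it equals $\bs$ or $\bt$. Second, if two triangles differ only in the $j$-th entry, then any intermediate element of $X_j$ in that place also gives a triangle.

Write $u(\br)=(u_j(r_j))_j$, and suppose that $u$ takes different values on two triangles. Comparing both with their maximum, we find triangles $\br\le\br'$ with $u(\br)\ne u(\br')$. Subtract constants so that $u(\br)=0$. Let
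\[ Y_j=\{x>0:\ u_j=0\text{ on } X_j\cap[r_j,x]\}, \]
an interval containing $(0,r_j]$. For a triangle $\bt$ let $J(\bt)=\{j:t_j\in Y_j\}$. Since $J(\bt)=J(\bt\vee\br)$, all values of $J$ are attained on triangles $\bt\ge\br$.

\emph{The set $J(\bt)$ never has exactly two elements.} Suppose that $\bt\ge\br$ and $1,2\in J(\bt)$. Then $u(\bt)=0$. Given $x\in X_3\cap[r_3,t_3]$, choose a triangle $\bs\ge\br$ with $s_3=x$. For $j=1,2$ we have $u_j(s_j\vee t_j)=u_j(s_j)$, because both sides vanish if $s_j\le t_j$. The equations for $\bs$ and $\bs\vee\bt$ then give $u_3(x)=u_3(t_3)=0$. Thus $3\in J(\bt)$.

\emph{At most one singleton is a value of $J$.} Suppose that $J(\bs)=\{1\}$ and $J(\bt)=\{2\}$, with $\bs,\bt\ge\br$. By symmetry assume $s_3\ge t_3$. Since $s_1<t_1$ and $t_2<s_2$, we have $\bs\vee\bt=(t_1,s_2,s_3)$. By the second property, $u_1$ is constant on $X_1\cap[s_1,t_1]$. Hence $t_1\in Y_1$, a contradiction.

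After relabeling, $J$ takes only the values $\emptyset$, $\{3\}$ and $\{1,2,3\}$. The last is taken at $\br$ and not at $\br'$. So $Y_1,Y_2$ form a splitting, contrary to hypothesis.
\end{proof}

Call triangles $\br,\bs$ \emph{adjacent} if $r_j=s_j$ for some $j$. If $\bph$ is indecomposable, then any two triangles are joined by a finite chain of adjacent ones. To see this, fix an equivalence class for the relation generated by adjacency. Let $u_1$ and $-u_2$ be the indicator functions of its sets of first and second entries, let $u_3=0$, and apply the lemma.

\section{Alignment via affine automorphisms}\label{sec:align}

The degenerate triangles allowed for $d=1$ require a supplement to Theorem A, whose proof is postponed to \S\ref{sec:border}.

\begin{lemma}\label{lem:border}
If $d=1$, the conclusion of Theorem A also holds for $\Gamma=\{\br\}$ with $r_3=r_1+r_2$.
\end{lemma}

For $\phi(x)=Ax+v$ with $|\det A|=1$, put $N(\phi)=|AA^{\mathsf T}-I|+|v|$. Uniformly for $r$ in compact subsets of $(0,\infty)$,
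\begin{equation}\label{eq:ellipsoid}
|\phi(B_r)\sd B_r|\asymp\min(1,N(\phi)).
\end{equation}
Indeed, we may take $A=I+S$ symmetric and positive. For small $N$, the radial function of $\phi(B_r)$ is $r+r\,\theta\cdot S\theta+v\cdot\theta+O(N^2)$, and the first order term determines $(S,v)$. For other $N$, use compactness and the fact that $|\phi(B_r)\cap B_r|\to0$ as $N\to\infty$.

To each triangle $\br$ attach a box $U^{\br}=U_1^{\br}\times U_2^{\br}\times U_3^{\br}$. If $\br$ is strictly admissible, this is an open box containing $\br$ whose closure is a compact set of strictly admissible triples. Otherwise it is $\{\br\}$. In both cases $0<\mu_j(U_j^{\br})<\infty$, and the conclusion of Theorem A holds uniformly on the box.

\begin{lemma}\label{lem:box}
For each triangle $\br$ and each $\bff\in\cR(\bph)$ there is a symmetry $\psi^{\br}$ such that
\[ \sum_j\int_{U_j^{\br}}|E_j(r)\sd\psi_j^{\br}(B_r)|^2\,d\mu_j(r)\le C_{\br}D. \]
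\end{lemma}

\begin{proof}
Let $\bt^{j,r}$ denote $\bt$ with its $j$-th entry replaced by $r$. By \eqref{eq:layer} and averaging over $U^{\br}$, there is $\bt\in U^{\br}$ with $|E_j(t_j)|=|B_{t_j}|$ and
\[ \delta(\bt)+\sum_j\int_{U_j^{\br}}\delta(\bt^{j,r})\,d\mu_j(r)\le CD. \]
Let $\psi^{\br}$ be the symmetry provided by Theorem A for the sets $E_j(t_j)$. By invariance we may suppose that it is the identity.

For almost every $r\in U_1^{\br}$, Theorem A provides another symmetry $\psi'$ for $(E_1(r),E_2(t_2),E_3(t_3))$. Put $\eps^2=D+\delta(\bt^{1,r})$. Then $|\psi'_k(B_{t_k})\sd B_{t_k}|\le C\eps$ for $k=2,3$. If $\eps$ is small, \eqref{eq:ellipsoid} gives
\[ N(\psi'_1)\le N(\psi_2')+N(\psi_3')\le C\eps, \]
and so $|E_1(r)\sd B_r|\le C\eps$. The last bound is trivial if $\eps$ is not small. Square it and integrate, and argue likewise for the other two indices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
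Fix a triangle $\br^0$. Composing $\bff$ with a symmetry, we may assume that $\psi^{\br^0}$ is the identity. For each such $\bff$ choose the symmetries $\psi^{\br}_j(x)=A^{\br}x+v_j^{\br}$ of Lemma~\ref{lem:box}. Call a function of $\bff$ \emph{negligible} if, for some $C$, its size is at most $C\sqrt D$ whenever $D\le1/C$.

Suppose that triangles $\br,\bs$ satisfy $r_j=s_j$. Then $\mu_j(U_j^{\br}\cap U_j^{\bs})>0$. By Lemma~\ref{lem:box}, some $r$ in this intersection satisfies $|\psi_j^{\br}(B_r)\sd\psi_j^{\bs}(B_r)|\le C\sqrt D$. By \eqref{eq:ellipsoid}, $N((\psi_j^{\br})^{-1}\psi_j^{\bs})$ is negligible. Induction along a chain from $\br^0$ shows that $A^{\br}(A^{\br})^{\mathsf T}-I$ is negligible for every triangle $\br$. It then follows that $v_j^{\br}-v_j^{\bs}$ is negligible whenever $r_j=s_j$.

Let $G$ be the group of $\R^d$--valued functions of $\bff$, modulo negligible ones. The class of $v_j^{\br}$ in $G$ depends only on $r_j$; call it $u_j(r_j)$. These classes satisfy the equation of Lemma~\ref{lem:rigid} and vanish at $\br^0$, so they all vanish. Thus every $N(\psi_j^{\br})$ is negligible. By Lemma~\ref{lem:box} and \eqref{eq:ellipsoid},
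\[ \sum_j\int_{U_j^{\br}}m_j^2\,d\mu_j\le C'_{\br}D \]
for small $D$. This extends to all $D$, because the left side is bounded.

There are only countably many degenerate triangles, and the other boxes are open. So there is a sequence of triangles $\br^n$, $n\ge1$, such that the sets $U_j^{\br^n}$ cover $X_j$ for each $j$. Take
\[ w_j=\sum_{n\ge1}2^{-n}(C'_{\br^n})^{-1}\one_{U_j^{\br^n}}.\qedhere \]
\end{proof}

\section{Absorption of the remaining levels}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By \eqref{eq:single}, $\|g_j\|\le C\sqrt H$. The functions $\ph_j$ and $g_j[S]$ are bounded in $L^1\cap L^\infty$, uniformly in $\bff$ and $S$. Hence \eqref{eq:expand} and \eqref{eq:young} give $D\le CH$. Since $D$ is invariant under symmetries, this proves the first inequality.

For the second, compose $\bff$ with the symmetry of Theorem~\ref{thm:levels}. We must show that $H\le CD$. By Lemma~\ref{lem:linear}, $w_j>0$ almost everywhere with respect to $\mu_j$. For each $\lambda>0$, Cauchy-Schwarz gives
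\begin{equation}\label{eq:core}
\int_{w_j\ge\lambda}m_j\,d\mu_j\le C\sqrt{D/\lambda}.
\end{equation}
Therefore
\[ H_j(f_j)\le\|K_j\|_\infty\int m_j\,d\mu_j\le C\sqrt{D/\lambda}+C\int_{w_j<\lambda}r^d\,d\mu_j. \]
The last integral tends to $0$ with $\lambda$, so
\begin{equation}\label{eq:soft}
H\to0\quad\text{as } D\to0,\text{ uniformly in }\bff.
\end{equation}

Let $\eta\in(0,1)$. Below, constants that may depend on $\eta$ are written $C_\eta$.

\emph{Small radii.} Choose $\tau\in(0,1)$ with $\mu_j((0,2\tau])\le\eta$ for all $j$. If $\mu_j((0,\tau))>0$, then $\kappa_j$ is positive somewhere in $(0,\tau)$, so $K_j$ is not constant there, by Lemma~\ref{lem:slope}. We can therefore choose $r_0\in(0,\tau)$ such that for each $j$, either $\mu_j((0,\tau))=0$ or $K_j(r_0)>K_j(\tau)$.

Put $b_j=g_j[(0,r_0)]$. Then $\int b_j=0$ and $\|b_j\|_\infty\le\eta$. By \eqref{eq:nested} and \eqref{eq:single},
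\[ \|b_j\|_1\le2\int_{(0,r_0)}|B_r\setminus E_j(r)|\,d\mu_j\le2\int_{B_1}|g_j|\le C\sqrt H. \]
For $r<r_0$ we have $\ell_j(r)\ge(K_j(r_0)-K_j(\tau))\,|E_j(r)\setminus B_\tau|$. Hence
\[ \int_{|x|\ge\tau}|b_j|\le C_\eta H. \]
Since the $b_j$ have integral zero,
\[ \T(b_1,b_2,\ph_3)=\iint b_1(x)b_2(y)\big(\ph_3(x+y)-\ph_3(0)\big)\,dx\,dy. \]
The last factor is bounded, and has absolute value at most $\eta$ when $x,y\in B_\tau$. Also $|\T(b_1,b_2,b_3)|\le\eta\|b_1\|_1\|b_2\|_1$. Altogether,
\begin{equation}\label{eq:small}
|\Q(\mathbf b)|\le C\eta H+C_\eta H^{3/2}.
\end{equation}

\emph{Other radii.} We claim that
\begin{equation}\label{eq:rest}
\|g_j-b_j\|\le3\eta\sqrt H+C_\eta\sqrt D.
\end{equation}
Partition $[r_0,\infty)$ into three sets. Let $S^1=\{r\ge r_0:a_j(r)\le\eta^2\}$ if $p>1$, and $S^1=\emptyset$ if $p=1$. Lemma~\ref{lem:pieces}(2) gives $\|g_j[S^1]\|\le2\eta\sqrt H$.

By Lemma~\ref{lem:linear}, $\alpha_j$ is finite on $[r_0,\infty)\setminus S^1$. Let $S^2$ be the part of this set on which $w_j<\lambda$. Then $\alpha_j(S^2)\to0$ as $\lambda\to0$. By Lemma~\ref{lem:pieces}(1) we can fix $\lambda$, depending on $\eta$ but not on $\bff$, so that $\|g_j[S^2]\|\le\eta\sqrt H$.

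On the remaining set $S^3$ we have $w_j\ge\lambda$, and \eqref{eq:core} gives $\|g_j[S^3]\|\le C_\eta\sqrt D$. This proves \eqref{eq:rest}.

\emph{Conclusion.} Expand $\Q(\mathbf g)-\Q(\mathbf b)$ by changing one argument at a time. Each term has one argument $g_j-b_j$, and another, $g_k$ or $b_k$, of norm at most $C\sqrt H$. Its third argument is bounded in $L^1\cap L^\infty$. By \eqref{eq:expand}, \eqref{eq:young}, \eqref{eq:small} and \eqref{eq:rest},
\[ H\le D+C\eta H+C_\eta\big(H^{3/2}+\sqrt{HD}\big). \]
Fix $\eta$ with $C\eta\le\frac14$. By \eqref{eq:soft} there is $D_0>0$ such that $C_\eta H^{1/2}\le\frac14$ whenever $D\le D_0$. In that case $H\le2D+2C_\eta\sqrt{HD}$, so $H\le CD$. If $D>D_0$, the same conclusion follows from $H\le3\T(\bph)$.
\end{proof}

Theorem~\ref{thm:two} and \eqref{eq:single} give \eqref{eq:main}. This is the sufficiency half of Theorem~\ref{thm:main}.

The hypothesis $p<2$ was used only to make $\alpha_j$ finite off $S^1$. If $p=2$ and the supports are bounded, then $\alpha_j$ is finite by Lemma~\ref{lem:linear}, and the proof applies unchanged.

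For sets, the uniformity claimed in \eqref{eq:sets} can be seen directly. Uniformly on $\Gamma$ we have $|K_j(x)-K_j(r_j)|\asymp\min(1,||x|-r_j|)$, and so $\|g_j\|_1^2\le CH$ by \eqref{eq:bathtub}. Moreover $|H-D|\le4\max_j\|g_j\|_1^2$. This gives $D\le CH$ in every position, and $H\le CD$ in the position furnished by Theorem A.

\section{Necessity of admissibility}\label{sec:necessity}

Let the profiles be bounded and integrable, and assume \eqref{eq:main} for some $p\in[1,\infty)$.

\begin{lemma}\label{lem:mix}
Condition \eqref{eq:single} holds for each $j$.
\end{lemma}

\begin{proof}
The point is to remove the infimum over symmetries, which we do by interlacing $f\in\cR(\ph_1)$ with $\ph_1$. Let $\tilde f_n$ equal $f$ on $Z_n=\{x:\sin(nx_1)>0\}$, and $\ph_1$ elsewhere. Since $\one_{Z_n}\to\frac12$ weak-$*$, we have $|\{\tilde f_n>t\}|\to|\{\ph_1>t\}|$ for each $t>0$. By dominated convergence, $\|\tilde f_n^\star-\ph_1\|_1\to0$.

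Embed the superlevel sets of $\tilde f_n$ in a nested family containing a set of each finite measure. Let $f_n\in\cR(\ph_1)$ have its superlevel sets in this family. Then $\|f_n-\tilde f_n\|_1=\|\tilde f_n^\star-\ph_1\|_1\to0$. By boundedness, $f_n-\tilde f_n\to0$ in $L^p$ as well. Hence
\[ D(f_n,\ph_2,\ph_3)=H_1(f_n)\to\tfrac12H_1(f). \]
By \eqref{eq:main}, there are symmetries $\psi^n$ such that $\|f_n-\ph_1\circ\psi_1^n\|_p$ and $\|\ph_k-\ph_k\circ\psi_k^n\|_p$, for $k=2,3$, are at most $CH_1(f)^{1/2}+o(1)$.

We may assume that $H_1(f)$ is small, since $\|f-\ph_1\|_p\le2\|\ph_1\|_p$. As $N(\phi)\to\infty$ we have $\|\ph_k-\ph_k\circ\phi\|_p\to2^{1/p}\|\ph_k\|_p$. So the sequence $\psi^n$ is bounded. Along a subsequence, $\ph_1\circ\psi_1^n$ converges in $L^p$ to some $h$, and
\[ \tfrac12\|f-h\|_p^p+\tfrac12\|\ph_1-h\|_p^p=\lim\|\tilde f_n-h\|_p^p\le CH_1(f)^{p/2}. \]
The triangle inequality gives \eqref{eq:single}.
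\end{proof}

With Lemma~\ref{lem:linear}, this proves Proposition~\ref{prop:limits}(1) and shows that triangles exist. The same argument works for any power of the distance. A translate $f$ of $\ph_1$ by $\eps e$ satisfies $H_1(f)=O(\eps^2)$ and $\|f-\ph_1\|_p\ge c\eps$. Hence no power less than $2$ is possible in \eqref{eq:main}.

\begin{lemma}
The triple $\bph$ has no splitting.
\end{lemma}

\begin{proof}
Suppose that $Y_1,Y_2$ form one. For any triangle $\br$, the set of $s$ such that $(s,r_2,r_3)$ is a triangle has positive $\mu_1$--measure. It lies entirely inside or entirely outside $Y_1$. So there is a compact interval $I\subset(0,\infty)$ with $\mu_1(I\cap Y_1)>0$ and $\mu_1(I\setminus Y_1)>0$.

Form $\bff^\eps$ as in Lemma~\ref{lem:translate}, with $|u_1|,|u_2|\le1$ and $u_3=0$. Every affine image of $\ph_1$ is invariant under some reflection $x\mapsto2v-x$. Apply H\"older's inequality on a fixed large ball, and then \eqref{eq:nested}. For small $\eps$ this gives
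\begin{align*}
2\Dist_p(\bff^\eps)&\ge\inf_v\|f_1^\eps-f_1^\eps(2v-\cdot)\|_p\\
&\ge c\inf_v\int_I\min\big(1,|v-\eps u_1(r)e|\big)\,d\mu_1
\ge c\,\eps\inf_{z\in\R}\int_I|u_1-z|\,d\mu_1.
\end{align*}
In the last step $v$ is projected onto the segment $[-\eps,\eps]e$. By \eqref{eq:main} and Lemma~\ref{lem:translate},
\[ \Big(\inf_z\int_I|u_1-z|\,d\mu_1\Big)^2\le C\int\big(u_1(r_1)+u_2(r_2)\big)^2\,d\pi, \]
with $C$ independent of $u_1,u_2$. Let $u_1\to\one_{Y_1}$ and $u_2\to-\one_{Y_2}$ pointwise. The right side tends to $0$, because $\pi$ is carried by the triangles. The left side does not.
\end{proof}

Theorem~\ref{thm:main} is now proved, as is the first assertion of Proposition~\ref{prop:limits}(2).

\section{Proofs of the explicit criteria}\label{sec:explicit}

We again omit the index $1$ where possible.

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
By Theorem~\ref{thm:main}, it suffices to show that \eqref{eq:single} with $p=1$ is equivalent to the bound $\int n_\eps\,d\mu\le C\eps$. Since $k$ is nonincreasing,
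\[ \ell(r)\ge\int_0^{m(r)/2}\big(k(|B_r|-t)-k(|B_r|+t)\big)\,dt\ge\eps\big(\tfrac12m(r)-n_\eps(r)\big). \]
So the bound implies $\frac12\|g\|_1\le\eps^{-1}H_1(f)+C\eps$ for all $\eps>0$, which gives \eqref{eq:single}.

Conversely, assume \eqref{eq:single}. Fix $V>0$ and $\theta\in\{0,2\eps\}$, and use the coordinate $s=|B_{|x|}|$. Partition $(0,V)$ into the finitely many intervals on which the integer part of $(k-\theta)/(4\eps)$ is constant. Obtain $f$ from $\ph$ by reflecting each interval about its midpoint. Then $\ell\le4\eps m$, so $c\|g\|_1^2\le H_1(f)\le4\eps\|g\|_1$. Thus $\int m\,d\mu=\|g\|_1\le C\eps$.

If $|B_r|<V$, then $m(r)$ is twice the distance from $|B_r|$ to the nearer end of its interval. Hence $m(r)\ge2n_\eps(r)$, provided that $2|B_r|\le V$ and $K(r)$ is at distance at least $\eps$ from $\theta+4\eps\mathbb Z$. Every $r$ satisfies the latter condition for one of the two values of $\theta$. Add the two estimates and let $V\to\infty$.
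\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
Log-concave profiles are bounded and integrable. Necessity follows from Lemmas~\ref{lem:mix} and \ref{lem:linear}. Assume now \eqref{eq:ratio}. Then $\kappa_j>0$ almost everywhere with respect to $\mu_j$, so triangles exist.

Each $\supp\mu_j$ is an interval or a point. The strictly admissible triangles form a convex, relatively open subset of the product of these supports. Any two of them are therefore joined by finitely many steps, each changing one entry. If $d=1$ there may be one more triangle, formed by the right endpoints of the supports, say with $r_3=r_1+r_2$. Either it is the only triangle, or lowering $r_3$ slightly gives a strictly admissible one. A step that changes one entry cannot cross a splitting. So $\bph$ is indecomposable.

We next show that
\begin{equation}\label{eq:global}
K(r-t)-K(r+t)\ge ct\kappa(r)\qquad\text{whenever } 0<t\le r/4.
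\end{equation}
On some interval $(0,r_0]$ we have $d\mu_i=e^{-W_i}W_i'\,dr$, with $W_i$ bounded and $W_i'$ nondecreasing. For $r\le r_0$, Lemma~\ref{lem:slope} therefore applies with $\tau=r/4$ and a fixed $M$.

For $r\ge r_0$, the same lemma gives \eqref{eq:global} for $t\le\tau$, with $\tau$ fixed. By monotonicity of $K$, this extends to any bounded range of $t$. It also gives $K(r-\tau)\ge c\kappa(r)$. By Pr\'ekopa's theorem, $K$ is log-concave. So there are $R,b>0$ with $K(s)\ge e^{b(s'-s)}K(s')$ for $R\le s\le s'$. If $t\ge\max(R,2\tau)$, then $r-t\ge R$ and
\[ K(r-t)-K(r-\tau)\ge b(t-\tau)K(r-\tau)\ge ct\kappa(r). \]
This proves \eqref{eq:global}.

By \eqref{eq:bathtub} and \eqref{eq:global}, $\ell\ge c\kappa r^{1-d}m^2$ at all radii. Cauchy-Schwarz gives $\|g[S]\|_1^2\le C\alpha(S)H_1[S]$ whenever $\alpha(S)<\infty$. This yields \eqref{eq:single} if $p=1$.

Let $1<p<2$, $q=p/(2-p)$, and $d\alpha=a\,r^{d-1}dr$. For $n\in\mathbb Z$, let $\Lambda_n$ be the value at $2^n$ of the decreasing rearrangement of $a$ with respect to $r^{d-1}dr$. Put $S_n=\{\Lambda_{n+1}<a\le\Lambda_n\}$. These sets are disjoint and carry $\mu$. Moreover $\alpha(S_n)\le2^{n+1}\Lambda_n$, and $\sum2^n\Lambda_n^q<\infty$. Using also Lemma~\ref{lem:pieces}(2),
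\[ J_n:=\max\big(\|g[S_n]\|_1,\,2^{n/2}\|g[S_n]\|_2\big)\le C\big(2^n\Lambda_nH_1[S_n]\big)^{1/2}. \]
We have $L^p=(L^1,L^2)_{\theta,p}$ with $1-\theta=1/q$. The $J$--method of real interpolation \cite[\S\S3.2, 3.3, 5.2]{BL} therefore gives $\|g\|_p^p\le C\sum_n(2^{-n\theta/2}J_n)^p$. By H\"older's inequality,
\[ \|g\|_p^p\le C\sum_n\big(2^{n/q}\Lambda_nH_1[S_n]\big)^{p/2}
\le C\Big(\sum_n2^n\Lambda_n^q\Big)^{p/(2q)}H_1(f)^{p/2}. \]
Thus $\bph$ is $p$--admissible, and Theorem~\ref{thm:main} applies.
\end{proof}

For the example $\ph_j=\exp(-|x/\sigma_j|^\beta)$, define $\sigma$ by $\sigma^{\beta'}=\sigma_2^{\beta'}+\sigma_3^{\beta'}$, where $\beta'=\beta/(\beta-1)$. Here $K_1$ is $C^2$ and $\Delta K_1(0)=-\int\nabla\ph_2\cdot\nabla\ph_3<0$. So $\kappa_1\asymp r$ near $0$, and $\alpha_1$ is finite there. The function $|y/\sigma_2|^\beta+|(e-y)/\sigma_3|^\beta$ has a unique minimum, which is nondegenerate and has value $\sigma^{-\beta}$. Laplace's method gives
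\[ \frac{|\nabla\ph_1|}{|\nabla K_1|}\asymp r^{d(\beta/2-1)}\exp\big(r^\beta(\sigma^{-\beta}-\sigma_1^{-\beta})\big)\qquad\text{as } r\to\infty. \]
This is integrable at infinity in $\R^d$ exactly when $\sigma_1<\sigma$.

\section{Two counterexamples}

\begin{proof}[Completion of the proof of Proposition~\ref{prop:limits}(2)]
Let $\ph_1=\ph_2=P$, where $P(x)=(1+|x|^2)^{-(d+1)/2}$, and let $\ph_3$ be a Gaussian of integral $1$. Each $\mu_j$ has full support, so $\bph$ is indecomposable, as in \S\ref{sec:explicit}.

The quotients \eqref{eq:ratio} are bounded. Indeed, their denominators vanish only at the origin, near which all the gradients are comparable to $|x|$. At infinity $\nabla(P*\ph_3)\sim\nabla P$, while $P*P$ is a multiple of $P(\cdot/2)$. By Lemma~\ref{lem:pieces}(2), $\bph$ is $2$--admissible.

Fix a nonzero $u\in C_c^\infty(1,2)$ with $|u'|\le\frac12$. Let $f_R\in\cR(P)$ have level sets $B_r+Ru(r/R)e$. Then $f_R(x)=P(R\varrho(x/R))$, where $\varrho=\varrho(y)$ solves $|y-u(\varrho)e|=\varrho$. This function is independent of $R$, smooth away from $0$, and not identically $|y|$. So $g=f_R-P$ is supported in $\{R\le|x|\le2R\}$, and as $R\to\infty$,
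\[ \|g\|_1\le CR^{-1},\qquad\|\nabla^2g\|_\infty\le CR^{-d-3},\qquad\|g\|_2^2\asymp R^{-d-2}. \]
Put $\bff_R=(f_R,f_R(-\cdot),\ph_3)$ and $Lh=h-\ph_3*h$. On the annulus, $Lg$ and $LP$ are $O(R^{-d-3})$. Since $\|f_R\|_2=\|P\|_2$,
\[ D(\bff_R)=\int f_R\,Lf_R-\int P\,LP=\int g\,(Lg+2LP)=O(R^{-d-4}). \]

If \eqref{eq:main} held, there would be measure-preserving affine maps $\phi_R$ with $\|f_R-P\circ\phi_R\|_2=o(\|g\|_2)$. Then $P\circ\phi_R\to P$ in $L^2$. Hence $N(\phi_R)\to0$, and $P\circ\phi_R=(1+o(1))P$ uniformly. The $L^2$ norm of $P$ on the annulus is comparable to $\|g\|_2$. We would obtain $\|g\|_2=o(\|g\|_2)$, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limits}(3)]
Let $\lambda_1=1$ and $\lambda_{n+1}=\frac15(1+10^{-n})\lambda_n$. For each $n\ge1$, let $\mu_1,\mu_2,\mu_3$ have mass $n^2$ at $10\lambda_n,13\lambda_n,15\lambda_n$, respectively. The profiles have bounded supports and grow like $\log^3(1/|x|)$ at the origin.

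Label triples of radii by their indices. By inspection, the triangles are $(n,n,n)$, $(n+1,n,n)$ and $(n,n,n+1)$. Any other triple whose least index is $n$ violates a triangle inequality by at least $\lambda_n$.

There is no splitting. Its pair of indices would include $1$ or $3$, and the listed triangles would then put the levels $n$ and $n+1$ on the same side for every $n$.

At level $n$, the term of $K_j$ that comes from $(n,n,n)$ gives $\ell_j\ge cn^4m_j^2$, by scaling. Writing $m_{j,n}$ for the value of $m_j$ at that level, we get
\[ \|g_j\|_1^2=\Big(\sum_nn^2m_{j,n}\Big)^2\le\sum_nn^{-2}\sum_nn^6m_{j,n}^2\le CH_j(f_j). \]
So $\bph$ is $1$--admissible.

Fix $n$ and a small $\eps>0$. Translate all levels of index greater than $n$ by $\eps e$ in $\ph_1$, and by $-\eps e$ in $\ph_2$. Only the triple $(n+1,n,n)$ acquires a deficit. Its altitudes are $O(10^{-n/2}\lambda_n)$, so \eqref{eq:shift} gives
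\[ D\le Cn^6\,10^{-n(d-1)/2}\lambda_n^{2d-2}\eps^2 \]
for sufficiently small $\eps$. The reflection argument of \S\ref{sec:necessity}, applied to levels $n$ and $n+1$, gives $\Dist_1\ge c\lambda_n^{d-1}\eps$. Letting $n\to\infty$ contradicts \eqref{eq:main}.
\end{proof}

\section{The borderline case on the line}\label{sec:border}

\begin{proof}[Proof of Lemma~\ref{lem:border}]
Write $(F_1,F_2,F_3)=(E_1,E_2,-E_3)$, with measures $a$, $b$, $a+b$. The deficit is the measure of
\[ \{(x,y)\in F_1\times F_2:x+y\notin F_3\}. \]
Let $\eta=\min(a,b)/100$. We first reduce to the case $\Dist_1\le\eta$, following \cite[\S4]{christ}. By \cite[Proposition 7]{christ}, three subsets of $\R$ of finite measure can be deformed to their symmetrizations continuously in $L^1$, with constant measures and nondecreasing $\T$. If $\Dist_1>\eta$, stop the deformation when $\Dist_1=\eta$. The restricted case then bounds the original deficit below by a positive constant, which suffices.

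We may thus assume that $F_1,F_2,F_3$ differ from $[0,a]$, $[0,b]$, $[0,a+b]$ by at most $2\eta$ in measure. It is enough to show that if $0<\eps\le\eta$ and the deficit is at most $\eps^2$, then $\Dist_1\le C\eps$.

Call $y\in F_2$ good if $|(F_1+y)\setminus F_3|\le\eps$. The other points of $F_2$ have measure at most $\eps$. Choose good points $b_0<b_1$ with $|F_2\setminus[b_0,b_1]|\le4\eps$, and put $W=[b_0,b_1]\setminus F_2$. As in the usual proof of the one-dimensional Brunn-Minkowski inequality, the sets
\[ (F_1\cap(-\infty,x))+b_0,\qquad x+[b_0,b_1],\qquad(F_1\cap(x,\infty))+b_1 \]
are disjoint for every $x$. The first and third together occupy measure at least $a-2\eps$ in $F_3$. So $|F_3\cap(x+[b_0,b_1])|\le b+2\eps$, and consequently
\[ |F_3\cap(x+W)|\le6\eps+|(x+F_2)\setminus F_3|. \]
Integration over $x\in F_1$ gives
\[ \int_W|F_3\cap(F_1+y)|\,dy\le6a\eps+\eps^2\le7a\eps. \]

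For $y\in I=[-a/2,b+a/2]$ the integrand is at least $a/2-4\eta\ge a/4$. Hence $|W\cap I|\le28\eps$. The interval $[b_0,b_1]$ meets $[0,b]$. If it were not contained in $I$, we would have $|W\cap I|\ge a/2-2\eta>28\eps$. Therefore $W\subset I$, and $|F_2\sd[b_0,b_1]|\le32\eps$.

By symmetry, there are good points $a_0<a_1$ of $F_1$ with $|F_1\sd[a_0,a_1]|\le32\eps$. Finally,
\[ [a_0+b_0,a_1+b_1]=([a_0,a_1]+b_0)\cup(a_1+[b_0,b_1]). \]
This interval has length $a+b+O(\eps)$, and it is contained in $F_3$ up to measure $O(\eps)$. Adjusting the lengths of the three intervals by $O(\eps)$ gives $\Dist_1\le C\eps$.
\end{proof}

\end{document}
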